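\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_{>0}}
\newcommand{\OAB}{\mathcal O_{A,B}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{noname}[lemma]{}

\begin{document}

\title[Classification of algebraic Katsura algebras]{Classifying algebraic Katsura algebras by symbolic dynamics}
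\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to Morita equivalence the algebraic Katsura algebras $L_k(A,B)$ whose matrices are nonnegative and satisfy a nonresonance condition, over an algebraically closed field of characteristic zero. The complete invariant is flow equivalence over a semiring of curves in the $2$-torus. No grading, involution or diagonal is assumed to be preserved. Over every field, Morita equivalence of Katsura algebras contains the conjugacy problem for irreducible shifts of finite type, so that K-theory does not classify them.
\end{abstract}
\maketitle

\section{Introduction}

Kirchberg algebras in the UCT class are determined by their K-theory \cite{Phil}. For Cuntz-Krieger algebras this was first proved by R\o rdam \cite{Ror}, and most of his isomorphisms come from moves on matrices that belong to symbolic dynamics. The general theorem is analytic, and it gives no such description of the isomorphisms.

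Katsura \cite{Kat} associated a $C^*$-algebra $\OAB$ to a pair of integer matrices, and realized all UCT Kirchberg algebras in this way up to stable isomorphism. Exel and Pardo \cite{EP,EP2} described $\OAB$ by an inverse semigroup acting on a path space. They proposed to use this dynamical model to look for a combinatorial and purely algebraic counterpart of the Kirchberg-Phillips Theorem. The objects that such a theorem should classify are the algebras $L_k(A,B)$ given by Katsura's relations over a field $k$, which are the Steinberg algebras of the Exel-Pardo groupoids \cite{HPSS}.

The case $B=0$ gives Leavitt path algebras. For finite graphs, Abrams, Louly, Pardo and Smith \cite{ALPS} showed that K-theory and the sign of $\det(I-A)$ suffice in the purely infinite simple case. Whether the sign is needed is the algebraic Kirchberg-Phillips question; see \cite{CH}. Dynamical data have been recovered from such algebras when additional structure is preserved. A diagonal determines the groupoid \cite{MM,ABHS}, and Bilich and Dor-On \cite{BD} recently proved that graded Morita equivalence of Leavitt path algebras amounts to strong shift equivalence. For $B\ne0$, simplicity has been characterized \cite{AS} and bivariant K-theory has been computed \cite{Cor}, but we know of no classification of the algebras themselves.

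In this paper we give one. We consider the pairs for which no product of the numbers $\prod A_{i,j}/|B_{i,j}|$, taken along cycles, equals $1$. These \emph{nonresonant} pairs include all those with $0<|B_{i,j}|<A_{i,j}$ on the support of $A$. Up to stable isomorphism, they realize every UCT Kirchberg algebra that has a Katsura model with finite matrices. For $B,B'\geq0$ and $k$ algebraically closed of characteristic zero, we prove that
$$L_k(A,B)\text{ and }L_k(A',B')\text{ are Morita equivalent}$$
if and only if the two pairs are connected by two explicit moves on matrices of curves (Theorem \ref{Thm:Main}). So there is a purely algebraic classification by symbolic dynamics, but its invariant is much finer than K-theory. For instance, if $c$ is a prime different from the characteristic, then $L_k(cB,B)$ determines the shift of finite type of $B$ up to conjugacy, and it determines its own groupoid up to equivalence (Corollary \ref{Cor:Williams}).

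The main point is that an arbitrary Morita equivalence respects the unitaries $u_i$, up to algebraic dependence. This is a ring-theoretic analogue of Forester's observation that the elliptic elements of a generalized Baumslag-Solitar group are detected by commensurability \cite{For}. It lets us pass to modules on which the $u_i$ have transcendental eigenvalues, where field automorphisms do the work of the missing grading. There we adapt the idea of Bilich and Dor-On of intersecting two filtrations. We do not treat resonant pairs, nor $B=0$. For negative entries, and in positive characteristic, we obtain invariants but do not prove that they are complete in general.

The paper is organized as follows. Section 2 recalls the algebras and describes their modules. Section 3 introduces the moves and shows that they preserve Morita equivalence. In Section 4 we prove that the unitaries are determined by the algebra. Section 5 studies the modules with transcendental eigenvalues, and Section 6 converts an equivalence between them into a chain of moves. The classification is proved in Section 7, and Section 8 compares it with that of Kirchberg algebras.

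\section{Summary on algebraic Katsura algebras}

In this section we fix notation. Modules are left modules, Morita equivalences are $k$-linear, and $\N$ contains $0$.

\begin{definition}\label{Def:Pair}
A \emph{Katsura pair} consists of finite square matrices $A$ over $\N$ and $B$ over $\Z$ such that:
\begin{enumerate}
\item $B_{i,j}\neq0$ if and only if $A_{i,j}\ne0$ (Condition (E) of \cite{EP}).
\item $A$ is irreducible, and $|B|=(|B_{i,j}|)$ is not a permutation matrix.
\end{enumerate}
The \emph{weight} of a cycle in the graph of $A$ is the product of the ratios $A_{i,j}/|B_{i,j}|$ along it. The pair is \emph{nonresonant} if no nonempty product of weights of cycles equals $1$. It is \emph{tame} over $k$ if the numerators and denominators of the reduced fractions $A_{i,j}/B_{i,j}$ are invertible in $k$.
\end{definition}

The moves will lead outside the class of Katsura pairs, so we need a more general construction.

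\begin{noname}\label{Toric}
For coprime integers $a>0$, $b\neq0$ and for $\lambda\in k^\times$, let $C(a,b,\lambda)$ be the curve $w^b=\lambda z^a$ in the $2$-torus. Its coordinate ring is a Laurent polynomial ring $k[\tau^{\pm1}]$, in which $z$ and $w$ are scalar multiples of $\tau^b$ and $\tau^a$. Its \em{weight} \rm is $a/|b|$.

A \emph{toric graph} is a finite directed graph, with vertex set $V$, in which each edge $e$ is labelled by such a curve $C_e$. We always assume that its exponents $a,b$ are invertible in $k$. Put
$$R=\bigoplus_{i\in V}k[u_i^{\pm1}],\qquad u=\sum_iu_i,\qquad X=\bigoplus_ek[C_e],$$
and let $q_i$ be the unit of $k[u_i^{\pm1}]$. For an edge $e$ from $i$ to $j$, we let $u_i$ act on $k[C_e]$ on the left as $z$, and $u_j$ on the right as $w$. We denote the toric graph by $X$ as well. The bimodule $X$ is finitely generated and projective on both sides. Its right dual $X^*$ is isomorphic to $\bigoplus_ek[C_e]$ with the sides exchanged. Fix dual bases $x_\alpha\in X$, $f_\alpha\in X^*$. The Cuntz-Pimsner ring $L=L(X)$ (see \cite{CO}) is generated by $R$, $X$ and $X^*$, subject to the bimodule relations and to
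$$fx=f(x)\quad(f\in X^*,\ x\in X),\qquad\sum_\alpha x_\alpha f_\alpha=1.$$
We say that $X$ is \emph{branching} if the matrix with entries $\sum_{e:i\to j}|b_e|$ is irreducible and is not a permutation matrix. In that case each $q_j$ is a full idempotent: the ideal it generates contains $q_l$ whenever there is a path from $j$ to $l$.
\end{noname}

\begin{noname}\label{KatsuraGraph}
Let $(A,B)$ be a Katsura pair. When $A_{i,j}\neq0$, put $d=\gcd(A_{i,j},B_{i,j})$ and draw $d$ edges from $i$ to $j$ labelled $C(A_{i,j}/d,B_{i,j}/d,1)$. This gives a branching toric graph $X_{A,B}$. The bimodule $q_iX_{A,B}q_j$ has a basis $\{s_{i,j,n}\}_{n\in\Z}$ with
$$u_is_{i,j,n}=s_{i,j,n+B_{i,j}},\qquad s_{i,j,n}u_j=s_{i,j,n+A_{i,j}}.$$
These are Katsura's relations, and $L_k(A,B):=L(X_{A,B})$ is the \emph{algebraic Katsura algebra}. It is the Steinberg algebra of the groupoid $\cG_{A,B}$ of \cite{EP,EP2}, by \cite{HPSS}.
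\end{noname}

We write $X^m$ and $X^{*m}$ for tensor powers over $R$, and $T=\bigoplus_{m\ge0}X^{*m}$ for the tensor algebra of $X^*$. A $T$-module is the same as an $R$-module $U$ with an $R$-linear map $U\to X\otimes_RU$.

\begin{lemma}\label{Lem:Modules}\leavevmode
\begin{enumerate}
\item An $L$-module is the same as an $R$-module $M$ with an isomorphism $X\otimes_RM\to M$.
\item For a $T$-module $U$ we have $L\otimes_TU=\varinjlim_mX^m\otimes_RU$. In particular, $L\otimes_T-$ is exact.
\item $L=\bigoplus_{d\in\Z}\varinjlim_mX^{m+d}\otimes_RX^{*m}$. Hence $L$ is torsion-free over $k[u^{\pm1}]$ on both sides, and each element of $L$ lies in an $R$-bimodule that is finitely generated on both sides.
\item Multiplication $L\otimes_RX^*\to L$ is an isomorphism of $L$-$R$-bimodules.
\end{enumerate}
\end{lemma}
\begin{proof}
The defining relations say exactly that $m\mapsto\sum x_\alpha\otimes f_\alpha m$ is inverse to multiplication, which is (1). By (1), the direct limit in (2) is an $L$-module with the universal property of $L\otimes_TU$. Taking $U=T$ gives (3). The inverse in (4) is $l\mapsto\sum lx_\alpha\otimes f_\alpha$.
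\end{proof}

\section{Flow equivalence over semirings}

In this section we define our invariants. The two moves below are those of Williams \cite{Wil} and of Parry and Sullivan \cite{PS}, with coefficients.

\begin{definition}\label{Def:Moves}
Consider the following moves on square matrices over a semiring.
\begin{enumerate}
\item[(I)] Replace $YZ$ by $ZY$, where $Y$ and $Z$ are rectangular matrices.
\item[(II)] If the $(i,j)$ entry is $x+y$, replace it by $x$ and add a new index $*$. Put $y$ in position $(i,*)$, put $1$ in position $(*,j)$, and let the other new entries be $0$.
\end{enumerate}
The equivalence relation generated by (I) is \emph{strong shift equivalence}. The one generated by (I) and (II) is \emph{flow equivalence}.
\end{definition}

Over $\N$, strong shift equivalence is conjugacy of the associated two-sided shifts \cite{Wil}. We need two other semirings.

\begin{noname}\label{Weights}
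Let $\N[\Qp]$ be the group semiring of the multiplicative group $\Qp$. The \emph{weighted matrix} $W_{A,B}$ of a Katsura pair has entries
$$|B_{i,j}|\cdot\big[A_{i,j}/|B_{i,j}|\big]\in\N[\Qp].$$
It describes the shift of finite type of $|B|$, together with the weights of its periodic orbits. More generally, a toric graph $X$ has the weighted matrix $W_X$ with entries $\sum_{e:i\to j}|b_e|\,[a_e/|b_e|]$. Both moves preserve $\det(I-W)\in\Z[\Qp]$.
\end{noname}

\begin{noname}\label{Semiring}
Let $k$ be algebraically closed of characteristic zero. Let $\fS$ be the set of finite formal sums of curves $C(a,b,\lambda)$ with $a,b>0$. We multiply them as correspondences: the coefficient of $C''$ in $CC'$ is the number of $y$ with $(z,y)\in C$ and $(y,w)\in C'$, for a generic point $(z,w)$ of $C''$. The unit of the semiring $\fS$ is the diagonal $C(1,1,1)$. For example,
\begin{align*}
C(2,1,1)\,C(1,2,1)&=C(1,1,1)+C(1,1,-1),\\
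C(1,2,1)\,C(2,1,1)&=2\,C(1,1,1).
\end{align*}

The fibre product of $C$ and $C'$ is a reduced disjoint union of copies of $k^\times$. Each copy maps onto a curve $C''$ by a power map. So $k[C]\otimes_{k[y^{\pm1}]}k[C']$ is the direct sum of the bimodules $k[C'']$, with the multiplicities just defined. Thus square matrices over $\fS$ are the toric graphs with all $b_e>0$, and the product of matrices is the tensor product of bimodules. In particular, $X_{A,B}$ is a matrix over $\fS$ when $B\geq0$.
\end{noname}

Move (II), with $y$ a single edge, makes sense for every toric graph. We call a sequence of such moves a \emph{subdivision}. Subdivision preserves branching and the weights of cycles.

\begin{proposition}\label{Prop:Sufficient}
The Morita class of $L(X)$ is unchanged by subdivision, and by replacing a bimodule $Y\otimes Z$ with $Z\otimes Y$. In particular, flow equivalent matrices over $\fS$ have Morita equivalent algebras.
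\end{proposition}
\begin{proof}
We use Lemma \ref{Lem:Modules}(1). For move (II), a module over the new graph has $q_*M\cong q_jM$, and forgetting $q_*M$ is an equivalence. For move (I), both module categories are equivalent to the category of pairs $(M,M')$ with isomorphisms $Y\otimes M'\to M$ and $Z\otimes M\to M'$.
\end{proof}

\section{The unitaries are determined by the algebra}

In this section we show that a Morita equivalence makes $u$ and $u'$ algebraically dependent. Nonresonance is not needed for this. In Sections 4--6 the field $k$ is algebraically closed.

We call an element of an $L$-module \emph{torsion} if a nonzero polynomial in $u$ kills it. By Lemma \ref{Lem:Modules}(3), the torsion elements form a submodule, and projective modules are torsion-free. The next proof follows Lewin's argument for modules over free algebras \cite{Lew}; compare \cite{AB}.

\begin{lemma}\label{Lem:Bound}
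Let $M$ be a finitely presented $L$-module with no nonzero projective submodule. Then there is $r$ such that, among any $r+1$ submodules of $M$ whose sum is direct, one is torsion.
\end{lemma}
\begin{proof}
A relation $\rho\in L^n$ generates the same submodule as $X^{*m}\rho$, which lies in $T^n$ for large $m$. So $M\cong L\otimes_TU$ for a finitely presented $T$-module $U$.

Put $K=\bigoplus_ik(u_i)$. Each $k[C_e]$ is a domain that is finite over both of its coordinate Laurent rings. Hence $X_K^*:=K\otimes_RX^*=X^*\otimes_RK$, and $U_K=K\otimes_RU$ is a finitely presented module over the tensor algebra $T_K$ of $X_K^*$. We claim that $U_K$ has finite length over $K$.

Let $U_0\subseteq U_K$ be a generating $K$-submodule of finite length, and let $U_{d+1}=U_d+X_K^*U_d$. The kernel of the action $\mu:X_K^*\otimes_KU_K\to U_K$ is $\operatorname{Tor}_1^{T_K}(K,U_K)$, which has finite length. So $\mu^{-1}(U_0)\subseteq X_K^*\otimes U_{d_0}$ for some $d_0$. For $d>d_0$, the map
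\begin{equation}\label{Eq:Inj}
X_K^*\otimes_K(U_d/U_{d-1})\longrightarrow U_{d+1}/U_d
\end{equation}
is injective. Indeed, suppose that $\mu(\xi)\in U_d=U_0+X^*_KU_{d-1}$. Then $\xi$ differs from an element of $X_K^*\otimes U_{d-1}$ by an element of $\mu^{-1}(U_0)$, so $\xi\in X_K^*\otimes U_{d-1}$.

Suppose that $U_d\neq U_{d-1}$ for some $d>d_0$. Clearing denominators, we find $i$ and an element of $q_iU$ whose image lies in $U_d\setminus U_{d-1}$. By \eqref{Eq:Inj}, this element generates a copy of $Tq_i$ in $U$. By Lemma \ref{Lem:Modules}(2), $M$ then contains $Lq_i$, contrary to the hypothesis. This proves the claim.

Let $r$ be the length of $U_K$, and let $\overline U$ be the image of $U$ in $M$. Suppose that a submodule $M_1$ contains an element $x$ that is not torsion. For large $m$ we have $X^{*m}x\subseteq\overline U\cap M_1$. Since $x\in X^mX^{*m}x$, some element of $\overline U\cap M_1$ is not torsion. So at most $r$ such submodules can be independent.
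\end{proof}

\begin{noname}\label{Generic}
Fix an algebraic closure $\Omega$ of $k(t)$, and let a subscript $\Omega$ denote extension of scalars. The \emph{generic graph} of $X$ has vertex set $V\times(\Omega\setminus k)$. It has an edge from $(i,z)$ to $(j,w)$ for each edge $e:i\to j$ of $X$ such that $(z,w)$ lies on $C_e$. We write $E(v,v_1)$ for its adjacency matrix.

For $v=(i,z)$, let $\Omega_v$ be the one-dimensional $R_\Omega$-module on which $u_i$ acts as $z$. Since the exponents of the curves are invertible in $k$,
$$X^*\otimes_R\Omega_v\cong\bigoplus_{v_1}\Omega_{v_1}^{E(v,v_1)},\qquad X\otimes_R\Omega_{v_1}\cong\bigoplus_{v}\Omega_{v}^{E(v,v_1)}.$$
For an $R_\Omega$-module $F$ put $N(F)=L\otimes_RF$, and let $N_v=N(\Omega_v)$. Lemma \ref{Lem:Modules}(4) gives a natural isomorphism $N(F)\cong N(X^*\otimes_RF)$. In particular,
\begin{equation}\label{Eq:Expand}
N_v\cong\bigoplus_{v_1}N_{v_1}^{E(v,v_1)}.
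\end{equation}
The $L_\Omega$-module $N_v$ is finitely presented. By Lemma \ref{Lem:Modules}(3), it is semisimple over $R_\Omega$, and it is supported on the component of $v$ in the generic graph.
\end{noname}

From now on, primes refer to a second toric graph $X'$. We fix an invertible $L'$-$L$-bimodule $P$, and we write $\Phi=P_\Omega\otimes_{L_\Omega}-$ for the resulting equivalence from $L_\Omega$-modules to $L'_\Omega$-modules.

\begin{theorem}\label{Thm:Algebraic}
If $X$ is branching, then each element of $P$ is annihilated by a nonzero polynomial $f(u',u)$, where $u'$ acts on the left and $u$ on the right. Consequently, $u'$ acts locally finitely on each $\Phi(N_v)$, with eigenvalues in $\Omega\setminus k$.
\end{theorem}
\begin{proof}
The module $N_v$ is torsion, so it has no nonzero projective submodule. Hence Lemma \ref{Lem:Bound}, over the field $\Omega$, applies to $\Phi(N_v)$. Since $X$ is branching, iterating \eqref{Eq:Expand} splits $N_v$ into arbitrarily many summands of the form $N_{(j,w)}$. So, for some $(j,w)$, the module
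$$\Phi(N_{(j,w)})=Pq_j\otimes_{k[u^{\pm1}]}\Omega_{(j,w)}$$
is torsion over $\Omega[u']$. As $w$ is transcendental over $k$, the substitution $u\mapsto w$ makes $\Omega(u')$ a field extension of $k(u',u)$. Therefore $Pq_j$ is torsion over $k[u',u]$.

An element $p\in P$ is torsion over $k[u',u]$ exactly when $k[u']\,p\,k[u^{\pm1}]$ has finite rank over $k[u']$. For $x\in L$, Lemma \ref{Lem:Modules}(3) gives finitely many $y_\alpha\in L$ such that $x\,k[u^{\pm1}]\subseteq\sum_\alpha k[u^{\pm1}]y_\alpha$. So $px$ is torsion whenever $p$ is. Since $q_j$ is full, $P=Pq_jL$ is torsion.

The bimodule $P$ is projective on both sides, so it is torsion-free over $k[u']$ and over $k[u]$. Hence $f$ can be chosen with no factor in one variable only. For $z\in\Omega\setminus k$, the polynomial $f(u',z)$ is then nonzero and has no root in $k$. This gives the last statement.
\end{proof}

\section{The category of generic modules}

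In this section we show that, for nonresonant graphs, the modules $N_v$ generate a category which is a direct limit of semisimple ones and is preserved by $\Phi$.

\begin{definition}\label{Def:Level}
Let $\ell:\Qp\to\Z$ be a homomorphism. A toric graph is \emph{levelled by $\ell$} if there are integers $n_i$, $i\in V$, such that
$$\ell(a_e/|b_e|)+n_j-n_i=1\quad\text{for every edge }e:i\to j.$$
\end{definition}

\begin{lemma}\label{Lem:Level}
If $(A,B)$ is nonresonant, then some $\ell$ is positive on the weights of all cycles. If $\ell$ is positive on the weights of all cycles of an irreducible toric graph $X$, then for every large $m$ a subdivision of $X$ is levelled by $m\ell$.
\end{lemma}
\begin{proof}
The weights of the simple cycles form a finite subset of the free abelian group $\Qp$, and no nontrivial nonnegative combination of them vanishes. So Gordan's theorem gives the first statement.

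For large $m$, the function $c(e)=m\ell(a_e/|b_e|)-1$ has nonnegative sum along each cycle. Let $-n_j$ be the least $c$-length of a path from a fixed vertex to $j$. Then $m\ell(a_e/|b_e|)+n_j-n_i\geq1$ for each $e:i\to j$. Subdivide $e$ into that many edges.
\end{proof}

\begin{noname}\label{Heights}
For $z\in\Omega\setminus k$ put
$$\delta(z)=\frac{[k(t,z):k(z)]}{[k(t,z):k(t)]}\in\Qp .$$
Degrees are multiplicative in towers. Hence $\delta(w)=\delta(z)\,a/|b|$ when $(z,w)$ lies on $C(a,b,\lambda)$. For the same reason, $\delta(g):=\delta(gt)$ is a homomorphism on $\Aut(\Omega/k)$, and $\delta(gz)=\delta(g)\delta(z)$.

If $X$ is levelled by $\ell$, define the \emph{height} of a generic vertex by
$$h(i,z)=\ell(\delta(z))+n_i .$$
Every edge of the generic graph raises the height by $1$. The group $\Aut(\Omega/k)$ acts on the generic graph, and $g$ raises heights by $\ell(\delta(g))$. It also acts on modules, by twisting the scalars. We have $gN_v\cong N_{gv}$. Twisting commutes with $N$, $X^*\otimes-$ and $\Phi$, because these functors are defined over $k$.
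\end{noname}

For the rest of this section, $X$ and $X'$ are branching, and they are levelled by $\ell$ and $\ell'$ respectively. Let $\cC$ be the full category of $L_\Omega$-modules isomorphic to finite direct sums of modules $N_v$. Let $\cA_n$ be the category of finite direct sums of $R_\Omega$-modules $\Omega_v$ with $h(v)=n$. The functor $X^*\otimes-:\cA_n\to\cA_{n+1}$ is faithful, because every generic vertex emits an edge.

\begin{lemma}\label{Lem:Limit}
The functor $N$ identifies $\cC$ with the direct limit of the categories $\cA_n$. Every finitely generated submodule of an object of $\cC$ is a direct summand, and $\cC$ is closed under direct summands.
\end{lemma}
\begin{proof}
By \eqref{Eq:Expand}, each object of $\cC$ comes from $\cA_n$ for large $n$. Let $F_1,F_2\in\cA_n$. The $d$-th summand of $L\otimes_RF_2$ in Lemma \ref{Lem:Modules}(3) is supported at height $n-d$. Therefore
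\begin{align*}
\Hom_{L_\Omega}(N(F_1),N(F_2))&=\varinjlim_m\Hom_{R_\Omega}(F_1,X^m\otimes X^{*m}\otimes F_2)\\
&=\varinjlim_m\Hom_{R_\Omega}(X^{*m}\otimes F_1,X^{*m}\otimes F_2).
\end{align*}
This proves the first statement. Each $\cA_n$ is semisimple, so the image of a morphism of $\cC$ is a direct summand and lies in $\cC$. This applies to idempotents. It also applies to finitely generated submodules: they are generated by finitely many eigenvectors of the $u_i$, so they are images of morphisms of $\cC$.
\end{proof}

\begin{proposition}\label{Prop:Restrict}
The functor $\Phi$ restricts to an equivalence $\cC\to\cC'$.
\end{proposition}
\begin{proof}
Let $M=\Phi(N_v)$. It is finitely presented, and its finitely generated submodules are direct summands. By Theorem \ref{Thm:Algebraic}, $u'$ acts locally finitely on $M$ with eigenvalues in $\Omega\setminus k$.

Let $M_0$ be the sum of the eigenspaces of $u'$. It is an $L'_\Omega$-submodule, because $X'\otimes-$ and $X'^*\otimes-$ preserve semisimplicity by (\ref{Generic}). If $M_0\neq M$, there are $x\in M$ and $z\in\Omega$ such that $y=(u'-z)x\ne0$ and $(u'-z)y=0$. Projecting onto the direct summand $L'_\Omega y\subseteq M_0$, we get $y\in(u'-z)M_0$. This is impossible, since $u'$ is diagonalizable on $M_0$.

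So $M$ is generated by finitely many eigenvectors. It is thus the quotient of an object of $\cC'$ by a finitely generated submodule, and $M\in\cC'$ by Lemma \ref{Lem:Limit}. The same argument applies to the inverse of $\Phi$.
\end{proof}

\begin{lemma}\label{Lem:Common}
The homomorphism $\ell$ is positive on the weights of all cycles of $X'$.
\end{lemma}
\begin{proof}
Let $\xi$ be a positive right eigenvector of the matrix $(\sum_{e:i\to j}|b_e|)$. Its eigenvalue $\theta$ exceeds $1$, because $X$ is branching. The assignment $\Omega_{(i,z)}\mapsto\xi_i\theta^{-h(i,z)}$ is compatible with $X^*\otimes-$. By Lemma \ref{Lem:Limit}, it defines an additive function $D$ on the isomorphism classes of $\cC$. This function is positive on nonzero objects, and $D(gM)=\theta^{-\ell(\delta(g))}D(M)$.

A cycle of $X'$ of weight $\gamma$ lifts to a path in the generic graph from $(i,t)$ to $(i,gt)$, for some $g\in\Aut(\Omega/k)$ with $\delta(g)=\gamma$. By \eqref{Eq:Expand}, $gN'_{(i,t)}$ is a direct summand of $N'_{(i,t)}$. It is a proper summand, since $X'$ is branching. Applying $D\circ\Phi^{-1}$ gives $\theta^{-\ell(\gamma)}<1$.
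\end{proof}

\section{From equivalences to moves}

In this section we compare the two presentations $\varinjlim\cA_n\simeq\varinjlim\cA'_n$. The categories $\cP_{n,n'}$ below play the role of the intersections of finite-dimensional subalgebras in \cite{BD}.

Let $G$ be a subgroup of $\Aut(\Omega/k)$, and let $O\subseteq\Omega\setminus k$ be an orbit of $G$. We assume that $V\times O$ and $V'\times O$ are unions of components of the two generic graphs. We write $\cC_O$ for the part of $\cC$ supported on $V\times O$, and we restrict the categories $\cA_n$ and the matrix $E$ in the same way.

The stabilizer in $G$ of a point $z\in O$ fixes $k(z)$, so it has finite orbits on $\Omega$. In particular, any two such stabilizers are commensurable. We call a $G$-set \emph{admissible} if it has finitely many orbits and its stabilizers are commensurable with those of $O$. Matrices between $G$-sets will be $G$-invariant, with entries in $\N$ and finitely many nonzero entries in each row.

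\begin{proposition}\label{Prop:Chain}
Let $X$ and $X'$ be branching and levelled by the same $\ell$, and suppose that $\Phi$ restricts to an equivalence $\cC_O\to\cC'_O$. Then there are admissible $G$-sets
$$J_0=V\times O,\quad J_1,\ \dots,\ J_{r-1},\quad J_r=V'\times O,$$
and matrices $Y_s$ on $J_{s-1}\times J_s$ and $Z_s$ on $J_s\times J_{s-1}$, such that
$$E=Y_1Z_1,\qquad Z_sY_s=Y_{s+1}Z_{s+1}\quad(1\le s<r),\qquad Z_rY_r=E'.$$
\end{proposition}
\begin{proof}
Let $\cP_{n,n'}$ be the category of triples $(F,F',\varphi)$, where $F\in\cA_n$, $F'\in\cA'_{n'}$, and $\varphi:\Phi N(F)\to N'(F')$ is an isomorphism. Its morphisms are the pairs of morphisms compatible with the maps $\varphi$. Its Hom spaces are finite-dimensional over $\Omega$ and its idempotents split. So the Krull-Schmidt theorem holds in it. We identify objects with their isomorphism classes, and we write direct sums additively.

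Applying $X^*\otimes-$ to $F$, or $X'^*\otimes-$ to $F'$, gives commuting additive maps
$$S:\cP_{n,n'}\to\cP_{n+1,n'},\qquad S':\cP_{n,n'}\to\cP_{n,n'+1}.$$
An element $g\in G$ acts on triples by twisting. It commutes with $S$ and $S'$, and it raises both indices by $\ell(\delta(g))$. Lemma \ref{Lem:Limit} gives the following facts, and also their analogues with the two components exchanged.
\begin{enumerate}
\item[(a)] Every $F\in\cA_n$ is the first component of a triple in $\cP_{n,n'}$, for large $n'$.
\item[(b)] Two triples in $\cP_{n,n'}$ with isomorphic first components become isomorphic after applying a large power of $S'$.
\item[(c)] A triple whose first component is simple is indecomposable.
\end{enumerate}

\emph{Lifting the vertices.} For $v$ in a set of representatives of the finitely many $G$-orbits of $V\times O$, use (a) to choose
$$p_v\in\cP_{h(v),\,h(v)+d}$$
with first component $\Omega_v$, for a common $d$. The triple $p_v$ is described by finitely many scalars from $\Omega$, so its orbit under $\Stab(v)$ is finite. By (b), after applying $S'$ and increasing $d$, we may assume that $\Stab(v)$ fixes $p_v$. Then $p_{gv}:=gp_v$ is well defined, and each $p_v$ is indecomposable by (c). By (b) again, after increasing $d$ once more,
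\begin{equation}\label{Eq:Lift}
SS'p_v=\sum_{v_1}E(v,v_1)\,p_{v_1}\qquad(v\in V\times O),
\end{equation}
since the two sides have isomorphic first components.

Symmetrically, for all large $d'$ we obtain equivariant families of indecomposable triples $p'_{v'}\in\cP_{h'(v')+d',\,h'(v')}$ with second component $\Omega_{v'}$. They satisfy \eqref{Eq:Lift} with $E'$ in place of $E$. We choose them so that $S$ carries the family for $d'$ to the family for $d'+1$.

\emph{The intermediate graphs.} Let $J_s$ be the set of indecomposable summands of the triples $S^sp_v$. Then $J_0$ is identified with $V\times O$. Each $J_s$ has finitely many $G$-orbits. If $y$ is a summand of $S^sp_v$, then a subgroup of finite index of $\Stab(v)$ fixes $y$. Conversely, $\Stab(y)$ permutes the finite support of the first component of $y$. So $J_s$ is admissible.

By definition, $S$ takes elements of $J_{s-1}$ to sums of elements of $J_s$. Let $Y_s$ be its matrix. For $s\geq1$, equation \eqref{Eq:Lift} gives
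$$S'S^sp_v=\sum_{v_1}E(v,v_1)\,S^{s-1}p_{v_1}.$$
So $S'$ takes elements of $J_s$ to sums of elements of $J_{s-1}$. Let $Z_s$ be its matrix. Both $Z_sY_s$ and $Y_{s+1}Z_{s+1}$ are the matrix of $SS'$ on $J_s$, and $Y_1Z_1=E$ by \eqref{Eq:Lift}.

\emph{The end of the chain.} Apply the analogue of (b) to the finitely many representatives $v$. It shows that, for large $r$, each $S^rp_v$ is a sum of triples $p'_{v'}$ from the family with $d'=r-d$. Thus $J_r$ is identified with a nonempty $G$-invariant subset of $V'\times O$, on which $SS'$ has matrix $E'$. This subset is closed under following edges. Since $X'$ is irreducible and $G$ is transitive on $O$, it is all of $V'\times O$.
\end{proof}

\section{The classification}

We will use Proposition \ref{Prop:Chain} for two different groups. The first choice works in every characteristic and for arbitrary signs.

\begin{theorem}\label{Thm:Weights}
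Let $k$ be any field, and let $(A,B)$ and $(A',B')$ be nonresonant Katsura pairs that are tame over $k$. If $L_k(A,B)$ and $L_k(A',B')$ are Morita equivalent, then $W_{A,B}$ and $W_{A',B'}$ are flow equivalent over $\N[\Qp]$. If moreover $X_{A,B}$ and $X_{A',B'}$ are levelled by the same $\ell$, then $W_{A,B}$ and $W_{A',B'}$ are strong shift equivalent.
\end{theorem}
\begin{proof}
Extending scalars, we may assume that $k$ is algebraically closed. By Lemma \ref{Lem:Level}, both graphs have levelled subdivisions, and their algebras are Morita equivalent by Proposition \ref{Prop:Sufficient}. So Lemma \ref{Lem:Common} gives a single homomorphism that is positive on the cycles of both graphs. By Lemma \ref{Lem:Level} again, there are subdivisions $X$ and $X'$ levelled by the same $\ell$. Under the last hypothesis of the theorem, we do not subdivide. It suffices to show that $W_X$ and $W_{X'}$ are strong shift equivalent.

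By Proposition \ref{Prop:Restrict}, we can apply Proposition \ref{Prop:Chain} with $G=\Aut(\Omega/k)$ and $O=\Omega\setminus k$. The homomorphism $\delta$ is trivial on stabilizers of points of $O$, and $\Qp$ is torsion-free. So $\delta$ is trivial on all stabilizers of the sets $J_s$. Choose functions $\delta:J_s\to\Qp$ with $\delta(gy)=\delta(g)\delta(y)$, taking $\delta(i,z)=\delta(z)$ on $J_0$ and $J_r$. For a matrix $Y$ between two of these sets, and for orbits $\alpha$ and $\beta$, put
$$\overline Y_{\alpha,\beta}=\sum_{y'\in\beta}Y(y,y')\,[\delta(y')/\delta(y)]\qquad(y\in\alpha).$$
This does not depend on $y$, and $\overline{YZ}=\overline Y\,\overline Z$. By (\ref{Heights}), $\overline E=W_X$ and $\overline{E'}=W_{X'}$. So the chain descends to a strong shift equivalence over $\N[\Qp]$.
\end{proof}

With this choice of $G$, the intermediate vertices may correspond to arbitrary function fields. To keep them toric we use a smaller group.

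\begin{noname}\label{Puiseux}
Let $k$ be algebraically closed of characteristic zero, and realize $\Omega$ inside the field of Puiseux series in $t$. For $\chi\in\Hom(\Q,k^\times)$ and $\gamma\in\Qp$, the formula
$$g\Big(\sum c_rt^r\Big)=\sum c_r\,\chi(r)\,t^{\gamma r}$$
defines an automorphism of $\Omega$ with $\delta(g)=\gamma$. These automorphisms form a group $G$. It is transitive on the set of monomials
$$O=\{\lambda t^r\mid\lambda\in k^\times,\ r\in\Qp\}.$$
If $X$ is a matrix over $\fS$, then $V\times O$ is a union of components of its generic graph.
\end{noname}

\begin{lemma}\label{Lem:Orbits}
For these $G$ and $O$:
\begin{enumerate}
\item Every transitive admissible $G$-set is isomorphic to $O$.
\item The semiring of matrices on $O\times O$ is $\fS$, and under this identification $E$ corresponds to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stabilizer of $t^r$ is the group $H_r$ of characters $\chi$ that are trivial on $r\Z$. We have $H_1\cong\widehat\Z$. A subgroup $H$ commensurable with $H_1$ lies in $\ker\delta=\Hom(\Q,k^\times)$, and it contains $H_{1/m}$ with finite index for some $m$. Evaluation at $1/m$ identifies $H/H_{1/m}$ with a finite subgroup of $k^\times$, say the $n$-th roots of unity. Then $H=H_{n/m}$.

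(2) For coprime $a,b>0$, the group $H_1$ multiplies $\mu t^{a/b}$ by all the $b$-th roots of unity. So the $G$-orbits in $O\times O$ are exactly its intersections with the curves $C(a,b,\lambda)$, $b>0$. The product of matrices is the product defined in (\ref{Semiring}).
\end{proof}

\begin{lemma}\label{Lem:Monomial}
Let $X$ and $X'$ be levelled subdivisions of the graphs of two Katsura pairs with $B,B'\geq0$. Then $\Phi$ restricts to an equivalence $\cC_O\to\cC'_O$, possibly after composing it with the automorphism of $L'$ that inverts $u'$.
\end{lemma}
\begin{proof}
That automorphism exists because inversion preserves the curves $C(a,b,1)$.

For $z\in\Omega\setminus k$, let $[z]$ be the set of $w$ such that $w^b=\lambda z^a$ for some $a,b>0$ and $\lambda\in k^\times$. These classes partition $\Omega\setminus k$, and $[t]=O$. The category $\cC'$ is the direct sum of its parts supported on the various classes, and likewise for $\cC$. For $i\in V$, let $\Sigma_i$ be the finite set of classes that occur in $\Phi(N_{(i,t)})$.

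Lifting a cycle at $i$, we find $g\in G$ with $\delta(g)\neq1$ such that $gN_{(i,t)}$ is a direct summand of $N_{(i,t)}$. Hence $g\Sigma_i\subseteq\Sigma_i$, and a positive power of $g$ fixes each class $[w]\in\Sigma_i$. Suppose that $w$ is not a monomial, and write
$$w=\lambda t^r(1+\alpha t^\rho+\text{higher terms}),\qquad\alpha\neq0,\quad\rho>0.$$
In characteristic zero, $\rho$ depends only on $[w]$. But $g$ multiplies $\rho$ by $\delta(g)$, a contradiction. So $\Sigma_i\subseteq\{[t],[t^{-1}]\}$.

After inverting $u'$ if necessary, $[t]\in\Sigma_i$ for some $i$. Then $\Phi$ takes a nonzero summand of $N_{(i,t)}$ into $\cC'_O$. That summand contains some $N_v$ with $v\in V\times O$. The set of $v\in V\times O$ with $\Phi(N_v)\in\cC_O'$ is thus nonempty. It is also $G$-invariant and closed under following edges. So it is all of $V\times O$.

The same argument shows that $\Phi^{-1}$ takes all of $\cC'_O$ into one of $\cC_{[t]}$ and $\cC_{[t^{-1}]}$. It must be the first, because $\Phi(\cC_O)\subseteq\cC'_O$.
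\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{Thm:Main}
Let $k$ be an algebraically closed field of characteristic zero, and let $(A,B)$ and $(A',B')$ be nonresonant Katsura pairs with $B,B'\geq0$. The following are equivalent:
\begin{enumerate}
\item $L_k(A,B)$ and $L_k(A',B')$ are Morita equivalent.
\item The matrices $X_{A,B}$ and $X_{A',B'}$ are flow equivalent over $\fS$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ is Proposition \ref{Prop:Sufficient}.

$(1)\Rightarrow(2)$. As in the proof of Theorem \ref{Thm:Weights}, we pass to subdivisions $X$ and $X'$ that are levelled by the same $\ell$. By Lemma \ref{Lem:Monomial}, Proposition \ref{Prop:Chain} applies to the group $G$ and the orbit $O$ of (\ref{Puiseux}). By Lemma \ref{Lem:Orbits}, each $J_s$ is a finite union of copies of $O$, and the $Y_s$ and $Z_s$ are matrices over $\fS$. So $X$ and $X'$ are strong shift equivalent over $\fS$.
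\end{proof}

\section{Comparison with the Kirchberg-Phillips Theorem}

In this section we measure the distance between the algebraic and the analytic classifications. Recall from \cite{Kat} that
\begin{equation}\label{Eq:K}
\begin{aligned}
K_0(\OAB)&\cong\coker(I-A)\oplus\ker(I-B),\\
K_1(\OAB)&\cong\coker(I-B)\oplus\ker(I-A).
\end{aligned}
\end{equation}
Suppose that $0<B_{i,j}<A_{i,j}$ on the support of $A$. Then $A$ satisfies Condition (L), and no nonzero power of a $u_i$ fixes an infinite path, because the products of the ratios $B_{i,j}/A_{i,j}$ along it tend to $0$. So $\OAB$ is a unital UCT Kirchberg algebra by \cite[Sections 2, 7 and 9]{EP}.

First, for our pairs the signs of the determinants are invariants of the algebra.

\begin{corollary}\label{Cor:Det}
Among the nonresonant pairs that are tame over a field $k$, the element $\det(I-W_{A,B})\in\Z[\Qp]$ is a Morita invariant of $L_k(A,B)$. In particular, so are the integers $\det(I-A)$ and $\det(I-|B|)$.
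\end{corollary}
\begin{proof}
Use Theorem \ref{Thm:Weights} and (\ref{Weights}). Then evaluate at $[\gamma]\mapsto\gamma$ and at $[\gamma]\mapsto1$.
\end{proof}

Next, there are families in which the algebra determines both the shift and the groupoid.

\begin{corollary}\label{Cor:Williams}
Let $k$ be any field, and let $c$ be a prime different from its characteristic. Let $B$ and $B'$ be irreducible matrices over $\N$ that are not permutation matrices. The following are equivalent:
\begin{enumerate}
\item $L_k(cB,B)$ and $L_k(cB',B')$ are Morita equivalent.
\item The two-sided shifts of finite type of $B$ and $B'$ are conjugate.
\item The groupoids $\cG_{cB,B}$ and $\cG_{cB',B'}$ are equivalent.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$. All edges are labelled $C(c,1,1)$, so both graphs are levelled by the $c$-adic valuation. Theorem \ref{Thm:Weights} gives a strong shift equivalence between $[c]B$ and $[c]B'$. Evaluate it at $[\gamma]\mapsto1$.

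$(2)\Rightarrow(3)$. By \cite{Wil} we may assume that $B=YZ$ and $B'=ZY$, where $Y$ and $Z$ have no zero rows. Let $\cG_B$ be the graph groupoid of $B$, and let $\mathcal Q$ be the Katsura groupoid of the $1\times1$ matrices $(c),(1)$. Write the index of an edge $s_{i,j,n}$ as $n=n_0+B_{i,j}n_1$, with $0\le n_0<B_{i,j}$ and $0\le n_1<c$. Then $u$ fixes $n_0$ and acts on the digits $n_1$ as the odometer. So $\cG_{cB,B}$ is the fibre product $\cG_B\times_\Z\mathcal Q$ over the two length cocycles.

Let $\mathcal H$ be the groupoid of the bipartite graph of $Y$ and $Z$, with the cocycle that counts the edges of $Z$. Its two corners are $\cG_B$ and $\cG_{B'}$, with their length cocycles. The shift changes corners, and it lifts to $\mathcal H\times_\Z\mathcal Q$. Hence $\cG_{cB,B}$ and $\cG_{cB',B'}$ are full corners of this groupoid, and they are equivalent.

$(3)\Rightarrow(1)$. Equivalent ample Hausdorff groupoids have Morita equivalent Steinberg algebras \cite{CS}.
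\end{proof}

\begin{remark}
Kim and Roush \cite{KR} constructed primitive matrices $B,B'$ that are shift equivalent but not strong shift equivalent. Then $cB$ and $cB'$ are shift equivalent as well. So the pairs $(cB,B)$ and $(cB',B')$ have the same groups \eqref{Eq:K} and the same invariant in Corollary \ref{Cor:Det}, and their $C^*$-algebras are stably isomorphic. By Corollary \ref{Cor:Williams}, their algebraic Katsura algebras are not Morita equivalent over any field of characteristic different from $c$.
\end{remark}

Finally, this phenomenon occurs for every possible K-theory. By \eqref{Eq:K}, the K-groups of a finite pair are finitely generated and have equal ranks.

\begin{theorem}
Let $G_0$ and $G_1$ be finitely generated abelian groups of equal rank. There is a sequence of nonresonant pairs $(A_n,B)$, with $B\geq0$, such that:
\begin{enumerate}
\item Each $\mathcal O_{A_n,B}$ is a unital UCT Kirchberg algebra with K-groups $G_0$ and $G_1$, and $\det(I-A_n)$ does not depend on $n$.
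\item For every field $k$ of characteristic zero, no two of the algebras $L_k(A_n,B)$ are Morita equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose diagonal integer matrices $D_0$ and $D_1$ of the same size, at least $2$, both with first entry $1$. We require that $\coker D_0\cong G_0$ and that $\coker D_1$ be the torsion subgroup of $G_1$.

Elementary operations make all the entries of such a matrix as large as we like. Indeed, add the first row to the other rows, then add large multiples of the first column to the other columns, and finally add the second column to the first. These operations preserve kernels and cokernels up to isomorphism, and they preserve determinants.

In this way we obtain from $D_1$ a matrix $B-I$ with positive entries. From $D_0$ we obtain matrices $A_n-I$ such that all the ratios $(A_n)_{i,j}/B_{i,j}$ exceed $1$ and tend to infinity with $n$. Then (1) follows from \eqref{Eq:K}.

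The formal series $\det(I-W_{A_n,B})^{-1}$ is the product of the factors $(1-[\gamma])^{-1}$, where $\gamma$ runs over the weights of the periodic orbits of the shift of $B$. So it determines the least such weight. This weight tends to infinity with $n$. Passing to a subsequence, (2) follows from Corollary \ref{Cor:Det}.
\end{proof}

\end{document}
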